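\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Sharp dynamical Borel-Cantelli lemmas\\ for Gibbs measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T$ be a smooth transitive Anosov diffeomorphism, $\mu$ a Gibbs measure and $\{B_n\}$ a sequence of balls. We prove that if $\sum\mu(B_n)/|\ln\mu(B_n)|$ diverges, then almost every $x$ satisfies $T^nx\in B_n$ infinitely often. The logarithm cannot be replaced by any function of slower growth, even for a measure on the 3-torus which is both the SRB measure and the measure of maximal entropy. In particular, the divergence of $\sum\mu(B_n)$ is not enough. No logarithm is needed on surfaces, for toral automorphisms, or for concentric balls whose center avoids a set of Hausdorff dimension zero. In these cases, and for the nested cylinders of Chernov and Kleinbock, we count the visits with the optimal error term.
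\end{abstract}

\section{Introduction}

Let $T$ be a measure preserving transformation of a probability space $(X,\mu)$, and $\{A_n\}$ a sequence of sets of positive measure. Write $\mu(f)$ for the integral of $f$ and $\chi_n$ for the indicator of $T^{-n}A_n$, and put
$$
 S_N=\sum_{n=1}^N\chi_n,\qquad E_N=\sum_{n=1}^N\mu(A_n),\qquad
 R_{mn}=\mu(\chi_m\chi_n)-\mu(A_m)\mu(A_n).
$$
If $E_N$ stays bounded, then so does $S_N(x)$ for almost every $x$. Dynamical Borel-Cantelli lemmas are converses to this statement.
\medskip

\noindent{\bf Definition}. The sequence $\{A_n\}$ is {\sl Borel-Cantelli} (BC) if $S_N\to\infty$ almost everywhere. It is {\sl strongly Borel-Cantelli} (sBC) if $E_N\to\infty$ and $S_N/E_N\to1$ almost everywhere.
\medskip

These properties are usually derived from a variance bound:
\medskip

\noindent{\bf (SP)}\quad $\sum_{m,n=M}^NR_{mn}\le C\sum_{n=M}^N\mu(A_n)$ for all $N\ge M\ge1$.

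\begin{theorem}[\cite{Sp}]
If {\rm (SP)} holds and $E_N\to\infty$, then for every $\varepsilon>0$, almost everywhere,
\begin{equation}\label{old}
 S_N=E_N+O\big(E_N^{1/2}\ln^{3/2+\varepsilon}E_N\big).
\end{equation}
\end{theorem}

Philipp \cite{Ph} proved (\ref{old}) for intervals under certain expanding maps. Invertible systems are harder, since the targets can travel with the orbits: the sequence $A_n=T^nA$ with $0<\mu(A)<1$ is never BC. For hyperbolic systems there are two basic results.

\begin{theorem}[\cite{CK}]\label{tCK}
For a Gibbs measure on a topological Markov chain, every sequence of cylinders defined on pairwise $D$-nested intervals (see Section~\ref{sR}) satisfies {\rm (SP)}. For a Gibbs measure of an Anosov diffeomorphism of a surface, so does every sequence of connected rectangles of bounded aspect ratio.
\end{theorem}

\begin{theorem}[\cite{Do}]\label{tD}
If an Anosov diffeomorphism preserves a smooth measure, then every sequence of balls with $E_N\to\infty$ is sBC.
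\end{theorem}

Chernov and Kleinbock also treat rectangles in higher dimensions, under assumptions of dynamical nestedness and boundary regularity, and they single out balls as the natural targets. This leads to the question whether Theorem~\ref{tD} holds for all Gibbs measures.

Later results on balls rely on a {\sl thin annuli} hypothesis: the $\delta$-neighborhood of a sphere has measure $O(\delta^\alpha)$. Assuming this and exponential mixing, Haydn, Nicol, Persson and Vaienti \cite{HNPV} proved the sBC property when $\mu(B_n)\ge(\ln n)/n$. Under a further hypothesis on short returns they reached $\mu(B_n)\ge1/(n\ln n)$ for nested balls around almost every point. See \cite{DFL,HNVZ} for related limit theorems. Thin annuli estimates for conformal systems are studied in \cite{HLV,PUZ}. For Axiom A maps the hypothesis is verified in \cite{RS} when $\mu(B(x,r))\le Cr^s$ with $s>\dim X-1$.

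We show that the answer to the question is negative, and we determine the exact loss, which is one logarithm. We also show that the thin annuli hypothesis holds for every Gibbs measure of a $C^\infty$ transitive Anosov diffeomorphism. Finally, we describe broad classes of balls for which there is no loss. For them, and for the cylinders in Theorem~\ref{tCK}, we replace (\ref{old}) by the optimal estimate.

\section{Statement of results}\label{sR}

We begin with symbolic systems. Let $\Sigma$ be a two-sided mixing topological Markov chain over a finite alphabet, with the left shift and the Gibbs measure $\mu$ of a H\"older continuous potential \cite{Bo}. A {\sl cylinder} on a finite interval $\Lambda\subset\mathbb Z$ is a nonempty set obtained by prescribing the symbols at the positions in $\Lambda$. Following \cite{CK}, we call two intervals $D$-{\sl nested} if one of them lies in the $D$-neighborhood of the other.

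\begin{theorem}\label{t1}
Let $D\ge0$, and let $\{C_n\}$ be cylinders on pairwise $D$-nested intervals, with $\sum\mu(C_n)=\infty$. Then almost everywhere
\begin{equation}\label{lil}
 S_N=E_N+O\big(\sqrt{E_N\ln\ln E_N}\,\big).
\end{equation}
\end{theorem}

The error term is best possible: for a Bernoulli measure and a fixed cylinder of length one, it is attained by the classical law of the iterated logarithm.

Now let $T$ be a transitive $C^\infty$ Anosov diffeomorphism of a compact connected $C^\infty$ Riemannian manifold $X$, and $\mu$ the Gibbs measure of a H\"older continuous potential. By a {\sl ball} we mean a Riemannian ball $B(p,r)$ with $0<r\le r_0$, where $r_0$ is a small constant depending only on $T$ and the metric. Put
$$
 \ell(A)=1+|\ln\mu(A)|.
$$

\begin{theorem}\label{t2}
There are $C,\alpha>0$ such that for all $p\in X$ and $0<r,\delta\le r_0$
$$
 \mu\{x:\ |d(x,p)-r|\le\delta\}\le C\delta^\alpha.
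$$
\end{theorem}

The next two theorems give the sharp criterion for arbitrary balls.

\begin{theorem}\label{t3}
Every sequence of balls $\{B_n\}$ with
\begin{equation}\label{crit}
 \sum_n\frac{\mu(B_n)}{\ell(B_n)}=\infty
\end{equation}
is BC. Every sequence of balls with $E_N\ge(\ln N)^{1+\varepsilon}$ for some $\varepsilon>0$ and all large $N$ is sBC.
\end{theorem}

\begin{theorem}\label{t4}
There is a transitive $C^\infty$ Anosov diffeomorphism $T$ of the flat torus $\mathbb R^3/\mathbb Z^3$, whose measure of maximal entropy $\mu$ is also its SRB measure, with the following property. For every positive function $\Phi$ with $\Phi(t)\to\infty$ as $t\to0$, there are balls $B_n$ with radii tending to zero such that
$$
 \sum_n\Phi(\mu(B_n))\,\frac{\mu(B_n)}{\ell(B_n)}=\infty,
$$
while for $\mu$-a.e.\ $x$ the inclusion $T^nx\in B_n$ holds only finitely many times.
\end{theorem}

The choice $\Phi(t)=1+|\ln t|$ shows that Theorem~\ref{tD} extends neither to SRB measures nor to measures of maximal entropy. We turn to the cases where the logarithm can be dropped.
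\medskip

\noindent{\bf Definition}. A point $x$ is {\sl Liouville} if it is not periodic and
$$
 \liminf_{k\to\infty}\,k^{-1}\ln d(T^kx,x)=-\infty.
$$
The measure $\mu$ is {\sl doubling} if $\mu(B(x,2r))\le C\mu(B(x,r))$ for all $x$ and $r$.

\begin{theorem}\label{t5}
Let $\{B_n\}$ be a sequence of balls. Assume one of the following:\\
{\rm (a)} the balls have a common center, which is not a Liouville point;\\
{\rm (b)} $\mu$ is doubling, which is always the case if $\dim X=2$;\\
{\rm (c)} $T$ is a linear automorphism of a flat torus of any dimension.\\
Then {\rm (SP)} holds. If $\sum\mu(B_n)=\infty$, then $\{B_n\}$ is sBC and satisfies {\rm (\ref{lil})}.
\end{theorem}

\noindent{\bf Remarks}.\\
{\bf 1}. Theorem~\ref{t5} requires neither monotonicity of the radii nor a lower bound on $\mu(B_n)$. In (a) and (c) the Gibbs measure is arbitrary. By (b) and (c), the example in Theorem~\ref{t4} can be neither two-dimensional nor linear.\\
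{\bf 2}. The set of Liouville points has Hausdorff dimension zero. Indeed, let $h$ be the topological entropy. By the closing lemma, the set $\{x:d(T^kx,x)<e^{-Kk}\}$ is covered by $O(e^{hk})$ balls of radius $O(e^{-Kk})$. So the dimension is at most $h/K$ for every $K$.\\
{\bf 3}. We do not know whether (a) remains true at Liouville points. In Theorem~\ref{t4} the centers move and the radii are not monotone.

\section{Proofs for topological Markov chains}\label{sM}

Throughout, $C$ denotes large constants, $c$ and $\alpha$ small positive ones, and $\theta$ constants in $(0,1)$. They may change from line to line. We write $a\approx b$ if $c\le a/b\le C$. Two properties of Gibbs measures will be used; see \cite{Bo} and \cite[Section 3]{CK}.
\medskip

\noindent{\bf Fact 1}. The measure of a cylinder on $\Lambda$ lies between $ce^{-C|\Lambda|}$ and $C\theta^{|\Lambda|}$.

\noindent{\bf Fact 2}. If $F$ depends on finitely many coordinates $\le i$, and $G$ on finitely many coordinates $\ge i+k$, $k\ge1$, then $|\mu(F\cap G)-\mu(F)\mu(G)|\le C\theta^k$.
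\medskip

For sets $A_n\subset\Sigma$ we abbreviate $\mu_n=\mu(A_n)$ and $\ell_n=\ell(A_n)$.
\medskip

\noindent{\bf Definition}. The sequence $\{A_n\}$ is {\sl regular} if for all $n\ge1$ and $k\ge0$ there is a set $A_{n,k}$, depending only on the coordinates in $[-k,k]$, with $\mu(A_n\triangle A_{n,k})\le C\theta^k$.
\medskip

Let $\{A_n\}$ be regular and put $\chi_I=\prod_{n\in I}\chi_n$. If $I,J$ are finite sets with $\min J-\max I\ge g\ge1$, then replacing each $A_n$ by $A_{n,\lfloor g/3\rfloor}$ and using Fact 2 gives
\begin{equation}\label{mix}
 |\mu(\chi_I\chi_J)-\mu(\chi_I)\mu(\chi_J)|\le C(|I|+|J|)\theta^g.
\end{equation}
This bound is useful for gaps longer than a multiple of $\ell_n$. To control shorter gaps, put
$$
 I(m,q)=\{n:\ |n-m|\le q\ell_m,\ \mu_n\le\mu_m\},\qquad
 K_{m,q}=\sum_{n\in I(m,q)}\chi_n,
$$
and consider the following condition on clusters of visits:
\medskip

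\noindent{\bf (CL)}\quad $\mu(\chi_mK_{m,q}^q)\le(Cq)^{Cq}\mu_m$ for all integers $m,q\ge1$.

\begin{proposition}\label{pCL}
A regular sequence with {\rm (CL)} satisfies {\rm (SP)}. If $E_N\to\infty$, it also satisfies {\rm (\ref{lil})}.
\end{proposition}

{\em Proof}. We use the method of cumulants, cf.\ \cite{SS,BG}. For a finite set $I$ of indices put $Z_I=\sum_{n\in I}(\chi_n-\mu_n)$ and $E_I=\sum_{n\in I}\mu_n$. We first show that the cumulants of $Z_I$ satisfy
\begin{equation}\label{cum}
 |\kappa_p(Z_I)|\le(Cp)^{Cp}E_I,\qquad p\ge2.
\end{equation}
For $p=2$ this gives (SP). The cumulant $\kappa_p(Z_I)$ is the sum, over $(n_1,\dots,n_p)\in I^p$, of the joint cumulants
\begin{equation}\label{joint}
 \sum_{\cal P}(-1)^{|{\cal P}|-1}(|{\cal P}|-1)!\prod_{b\in{\cal P}}\mu\Big(\prod_{i\in b}\chi_{n_i}\Big),
\end{equation}
where $\cal P$ runs over the partitions of $\{1,\dots,p\}$. The absolute values of the coefficients add up to at most $p^{2p}$. By symmetry, it suffices to fix $n_1=m$ and to bound by $(Cp)^{Cp}\mu_m$ the sum of the absolute values of (\ref{joint}) over the tuples with all $\mu_{n_i}\le\mu_m$.

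Let $g$ be the largest gap between consecutive values in the tuple. If $g\ge1$, this gap splits the tuple into two groups. Replacing each moment in (\ref{joint}) by the product of the moments of its two parts gives the joint cumulant of two independent families, which is zero. So by (\ref{mix}) the expression (\ref{joint}) is at most $Cp^{2p+1}\theta^g$ in absolute value. There are at most $(3pg)^p$ tuples with a given $g\ge1$. Fix an integer $L$ with $\theta^{L/2}\le1/e$. For $g>L\ell_m$ we have $\theta^{g/2}\le\mu_m$, so these tuples contribute at most
$$
 Cp^{2p+1}\mu_m\sum_g(3pg)^p\theta^{g/2}\le(Cp)^{Cp}\mu_m.
$$
The remaining tuples have all entries in $I(m,q)$, where $q=Lp$. For each $\cal P$, the sum over such entries factors over the blocks. The block containing $1$ gives at most $\mu(\chi_mK_{m,q}^q)$. Any other block $b$ gives at most $(3q\ell_m)^{|b|}\mu_m\le e(3q|b|)^{|b|}$, because $\mu_m=e^{1-\ell_m}$. Now (CL) proves (\ref{cum}).

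Next, for even $p$,
$$
 \mu(Z_I^p)=\sum_{j=1}^{p/2}\frac{p!}{j!}\sum_{\substack{p_1+\dots+p_j=p\\ p_i\ge2}}\ \prod_{i=1}^j\frac{\kappa_{p_i}(Z_I)}{p_i!}.
$$
There are at most $2^p$ terms, $p!/j!\le p^{p-j}$, and (\ref{cum}) gives $|\kappa_{p_i}(Z_I)|\le Cp^{C(p_i-2)}E_I$. Each term is thus at most $(CpE_I)^jp^{(C+1)(p-2j)}$, and
\begin{equation}\label{mom}
 \|Z_I\|_p\le C\big(\sqrt{pE_I}+p^C\big).
\end{equation}

Finally, let $E_N\to\infty$. Put $I_{ij}=\{n:i2^j<E_n\le(i+1)2^j\}$, so that $E_{I_{ij}}\le2^{j+1}$, and let
$$
 Y_J=\sum_{j=0}^J\ \max_{0\le i<2^{J-j}}|Z_{I_{ij}}|.
$$
For even $p\ge4$, (\ref{mom}) gives
$$
 \|Y_J\|_p\le C\sum_{j=0}^J2^{(J-j)/4}\big(\sqrt{p2^j}+p^C\big)\le C\big(\sqrt{p2^J}+2^{J/4}p^C\big).
$$
Take $p=2\lceil\ln J\rceil$. Then $\mu\{Y_J>e\|Y_J\|_p\}\le J^{-2}$, so $Y_J=O(\sqrt{2^J\ln J})$ almost everywhere. For an integer $t\le2^J$, the set $\{n:E_n\le t\}$ is a disjoint union of sets $I_{ij}$, at most one for each $j$. This proves (\ref{lil}) for $N=\max\{n:E_n\le t\}$. For such $N$ we have $t-1<E_N\le t$, so the monotonicity of $S_N$ gives (\ref{lil}) for all $N$. $\Box$

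\begin{lemma}\label{lpair}
Condition {\rm (CL)} holds if
\begin{equation}\label{pair}
 \mu(\chi_m\chi_n)\le C\big(\theta^{|m-n|}+\mu_m^\alpha\big)\mu_m\qquad\mbox{whenever }\mu_n\le\mu_m.
\end{equation}
\end{lemma}

{\em Proof}. If $\chi_m=1$ and $n$ is an index in $I(m,q)$ farthest from $m$ with $\chi_n=1$, then $K_{m,q}\le2|n-m|+1$. Therefore
\begin{align*}
 \mu(\chi_mK_{m,q}^q)&\le\sum_{n\in I(m,q)}(2|n-m|+1)^q\mu(\chi_m\chi_n)\\
 &\le C\mu_m\Big(\sum_{k\ge0}(2k+1)^q\theta^k+(3q\ell_m)^{q+1}\mu_m^\alpha\Big)\le(Cq)^{Cq}\mu_m.\quad\Box
\end{align*}

{\em Proof of Theorem~\ref{t1}}. Let $C_n$ be defined on $\Lambda_n$. Every $\Lambda_n$ comes within distance $D$ of $\Lambda_1$. Hence either $\Lambda_n\subset[-k,k]$ or $|\Lambda_n|\ge k-C$. In the second case the empty set approximates $C_n$, by Fact 1. So the sequence is regular.

Lemma 3.1 of \cite{CK} states that if the interval of a cylinder $A'$ sticks out of the interval of a cylinder $A$ by $\delta$, then $|\mu(A\cap A')-\mu(A)\mu(A')|\le C\theta^\delta\mu(A)$. If $\Lambda_m$ lies in the $D$-neighborhood of $\Lambda_n$, then $\Lambda_n+n$ sticks out of $\Lambda_m+m$ by at least $|m-n|-D$. Thus, as in \cite{CK}, $|R_{mn}|\le C\theta^{|m-n|}\max\{\mu_m,\mu_n\}$ for all $m,n$. This implies (\ref{pair}), and Proposition~\ref{pCL} applies. $\Box$

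\section{Proofs for Anosov diffeomorphisms}\label{sA}

Fix $\lambda<1<\Gamma$ such that $\|DT^{\pm1}\|\le\Gamma$ and $\|DT^{-n}|E^u\|,\|DT^n|E^s\|\le C\lambda^n$ for $n\ge0$. Let $W^u_t(x)$ and $W^s_t(x)$ be the balls of radius $t$ around $x$ in its unstable and stable leaves. Fix a small $\rho>0$, and then $r_0\ll\rho$. We recall some standard facts; each has a counterpart for stable leaves.
\medskip

\noindent{\bf Leaf measures} (see \cite{Lep,CPZ}). Normalize the potential $\varphi$ to have zero pressure. The unstable and stable leaves carry Radon measures $m^u$ and $m^s$ with the following properties.

(L1) For each $t>0$ we have $m^u(W^u_t(x))\approx1$, uniformly in $x$.

(L2) $m^u(TE)=\int_Ee^{-\varphi}dm^u$. Consequently, for subsets $E,E'$ of a leaf ball of bounded radius, $m^u(T^{-n}E)/m^u(T^{-n}E')\approx m^u(E)/m^u(E')$ for all $n\ge0$.

(L3) Stable holonomies between nearby local unstable manifolds change $m^u$ by bounded factors, and for $E\subset B(p,3r_0)$
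$$
 \mu(E)\approx\int_{W^s_\rho(p)}m^u\big(E\cap W^u_\rho(x)\big)\,dm^s(x).
$$

Since the two foliations are transverse, (L3) gives, for $t\le\rho$,
\begin{equation}\label{prod}
 c\,\mu(B(x,t/C))\le m^u(W^u_t(x))\,m^s(W^s_t(x))\le C\mu(B(x,Ct)).
\end{equation}

\noindent{\bf Markov partitions} (see \cite{Bo}). Fix a Markov partition whose unstable fibers, which we call {\sl plaques}, have leaf diameter less than $\rho/4$. It identifies $(X,T,\mu)$ mod 0 with a system of Section~\ref{sM}. Cylinders on $[-k,k]$ project to sets of diameter at most $C\lambda^k$, so Fact 1 gives
\begin{equation}\label{low}
 \mu(B(x,r))\ge cr^C.
\end{equation}
Plaques tile each unstable leaf up to $m^u$-null sets, and the image of a plaque is a finite union of plaques. Each plaque contains a leaf ball of a fixed radius $\rho_1>0$. An {\sl atom of generation} $n$ is a set $T^{-n}P$, where $P$ is a plaque. By (L1) and (L2), atoms $\xi'\subset\xi$ whose generations differ by $j$ satisfy $m^u(\xi')\ge c_jm^u(\xi)$.
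\medskip

\noindent{\bf Smoothness of leaves}. Unstable leaves are $C^\infty$ with uniform bounds. We compute derivatives on them in exponential charts. The restriction of $T^{-s}$ to a leaf ball of radius $\rho$ satisfies
\begin{equation}\label{der}
 \|D^jT^{-s}\|\le C_j\lambda^s,\qquad j,s\ge1.
\end{equation}
This follows by induction on $j$. For $j\ge2$, the terms created by the chain rule at step $i$ contain at least two derivatives of lower order, so they contribute $O(\lambda^{s-i}\lambda^{2i})$.
\medskip

The next lemma is the main step toward Theorem~\ref{t2}. The use of high smoothness to overcome unequal rates of expansion follows an idea of Yomdin \cite{Yo}.

\begin{lemma}\label{lsub}
There are $k\in\mathbb N$ and $\alpha>0$ with the following property. Let $b\ge1$, and let $g$ be a function on $W^u_{2\rho}(x)$ such that $\|g\|_{C^k}\le b$ and $\sup_D|g|\ge t^2/b$ for every leaf ball $D\subset W^u_{2\rho}(x)$ of radius $t$. Then for all $\delta>0$
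$$
 m^u\{y\in W^u_\rho(x):|g(y)|\le\delta\}\le C(b)\,\delta^\alpha.
$$
\end{lemma}

{\em Proof}. Choose $k\ge2$ with $\lambda^k<\Gamma^{-6}$. For each plaque $P$ fix a leaf ball $\hat P$ of radius $\rho/2$ centered in $P$. Let $s$ be a large integer, to be specified; in particular, $T^{-s}\hat P'\subset\hat P$ whenever $T^{-s}P'\subset P$. Fix a plaque $\xi_0$ meeting $W^u_\rho(x)$. For an atom $\xi=T^{-si}P\subset\xi_0$, $i\ge0$, put
$$
 g_\xi=g\circ T^{-si}|_{\hat P},\qquad N(\xi)=\|g_\xi\|_{C^k(\hat P)},\qquad M(\xi)=\sup_\xi|g|.
$$
Since $\xi$ contains a leaf ball of radius $\rho_1\Gamma^{-si}$,
\begin{equation}\label{NM}
 N(\xi)\ge M(\xi)\ge\rho_1^2\,\Gamma^{-2si}/b.
\end{equation}

{\em Step 1: a recursive bound}. Let $\xi'=T^{-s(i+1)}P'\subset\xi$. Then $g_{\xi'}=g_\xi\circ G$, where $G=T^{-s}|_{\hat P'}$. The set $G(\hat P')$ has diameter at most $C\lambda^s$ and contains a point $y\in P$. Write $g_\xi=Q+R$, where $Q$ is the Taylor polynomial of degree $k-1$ at $y$, and put $J=\max_{j<k}|D^jg_\xi(y)|$.

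On $G(\hat P')$ we have $|D^jR|\le C\lambda^{s(k-j)}N(\xi)$ for $0\le j\le k$. In any derivative of $R\circ G$, the factor $D^jR$ is multiplied by $j$ derivatives of $G$, each of which is $O(\lambda^s)$ by (\ref{der}). Also $\|Q\circ G\|_{C^k}\le CJ$. Hence
\begin{equation}\label{LY}
 N(\xi')\le C_1\big(\lambda^{sk}N(\xi)+J\big)\le2C_1N(\xi),
\end{equation}
where $C_1$ does not depend on $s$.

For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that
\begin{equation}\label{interp}
 J\le\varepsilon N(\xi)+C_\varepsilon M(\xi).
\end{equation}
Indeed, $y$ lies in an atom of generation $j$ inside $P$. This atom has diameter at most $C\lambda^j$ and contains a leaf ball $D$ of radius $\rho_1\Gamma^{-j}$, on which $|g_\xi|\le M(\xi)$. The interpolation inequality on $D$ bounds $\|g_\xi\|_{C^{k-1}(D)}$ by $\lambda^jN(\xi)+C(j)M(\xi)$. Moving from $D$ to $y$ adds at most $C\lambda^jN(\xi)$. A large $j$ gives (\ref{interp}).

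{\em Step 2: good atoms}. Fix $s$ so that $2C_1\le\Gamma^s$ and $C_1\lambda^{sk}\le\frac13\Gamma^{-6s}$. Then fix $\varepsilon,\varepsilon'>0$ so that $C_1\varepsilon$ and $C_1C_\varepsilon\varepsilon'$ are at most $\frac13\Gamma^{-6s}$. Call $\xi$ {\sl good} if $M(\xi)\ge\varepsilon'N(\xi)$. By (\ref{LY}) and (\ref{interp}), we always have $N(\xi')\le\Gamma^sN(\xi)$, and $N(\xi')\le\Gamma^{-6s}N(\xi)$ if $\xi$ is not good.

Consider any chain $\xi_0\supset\dots\supset\xi_n$, where $\xi_i$ has generation $si$. If $j$ of the atoms $\xi_0,\dots,\xi_{n-1}$ are not good, then $N(\xi_n)\le Cb\,\Gamma^{s(n-7j)}$. Comparison with (\ref{NM}) gives $7j\le3n+C(b)$. So for $n\ge n_0(b)$ at least $n/2$ of these atoms are good.

{\em Step 3: holes}. If $\xi$ is good, then $g_\xi$ has Lipschitz constant at most $CM(\xi)/\varepsilon'$. Hence, for a fixed large $l$, we have $|g|\ge M(\xi)/2$ on a subatom $sl$ generations below $\xi$, namely one containing a maximum point of $|g|$ on $\xi$. Call this subatom the {\sl hole} of $\xi$. Its measure is at least $c_*m^u(\xi)$, with a fixed $c_*\in(0,1)$.

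Fix a residue class mod $l$, and consider only the atoms $\xi_i$ with $i$ in this class. Let $U_j$ be the set of points of $\xi_0$ that lie in at least $j$ good atoms and avoid the holes of the first $j$ of them. Mod 0, a $(j+1)$st good atom is either contained in $U_j$ or disjoint from it. Thus $m^u(U_{j+1})\le(1-c_*)m^u(U_j)$.

Let $n\ge n_0(b)$ and $\delta_n=\rho_1^2\Gamma^{-2sn}/(2b)$. By (\ref{NM}), a point where $|g|<\delta_n$ avoids the holes of all its good atoms $\xi_i$ with $i<n$. At least $n/(2l)$ of these indices lie in one residue class. Therefore
$$
 m^u\{y\in\xi_0:|g(y)|<\delta_n\}\le l\,(1-c_*)^{n/(2l)}\,m^u(\xi_0).
$$
Summing over $\xi_0$ and using (L1) proves the lemma. $\Box$\medskip

{\em Proof of Theorem~\ref{t2}}. Let $g=d(\cdot,p)^2-r^2$ and $x\in W^s_\rho(p)$. On $W^u_{2\rho}(x)$ the function $g$ has uniformly bounded $C^k$ norm. Since $\rho$ is small, its second derivative along unit speed geodesics of the leaf is at least $1$. Taking a second difference gives $\sup_D|g|\ge t^2/4$ on leaf balls $D$ of radius $t$. The annulus lies in $B(p,3r_0)\cap\{|g|\le3r_0\delta\}$. Now apply Lemma~\ref{lsub} and (L3). $\Box$\medskip

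It follows that {\sl every sequence of balls is regular}: approximate $B_n$ by the union of the cylinders on $[-k,k]$ whose projections meet it. The next argument is a weighted second moment estimate; criteria of this kind for mixing sequences appear in \cite{DMR}.\medskip

{\em Proof of Theorem~\ref{t3}}. By (\ref{mix}) we have $|R_{mn}|\le\min\{\mu_m,C\theta^{|m-n|}\}$, so
\begin{equation}\label{row}
 \sum_n|R_{mn}|\le C\mu_m\ell_m.
\end{equation}
The function $V_N=\sum_{n\le N}\chi_n/\ell_n$ therefore has variance at most
$$
 \sum_{m,n\le N}\tfrac12\big(\ell_m^{-2}+\ell_n^{-2}\big)|R_{mn}|\le C\mu(V_N).
$$
Under (\ref{crit}) we have $\mu(V_N)\to\infty$. Chebyshev's inequality and monotonicity give $V_N\to\infty$ almost everywhere, which is the BC property.

For the second claim, note that $\mu_n\ell_n\le(1+2\ln n)\mu_n+Cn^{-3/2}$. By (\ref{row}), for large $N$ the variance of $S_N$ is at most $CE_N\ln N\le CE_N^{2-\gamma}$, where $\gamma=\varepsilon/(1+\varepsilon)$. Let $N_j$ be the first $N$ with $E_N\ge j^{2/\gamma}$. Chebyshev's inequality gives $S_{N_j}/E_{N_j}\to1$ almost everywhere. Since $E_{N_{j+1}}/E_{N_j}\to1$, the claim follows. $\Box$\medskip

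For Theorem~\ref{t5} we need two lemmas on short returns. In both, $B=B(p,r)$ and $B'=B(p',r')$ are balls. Call a point $x$ {\sl balanced}, with given constants $C$ and $\alpha$, if
\begin{equation}\label{bal}
 C^{-1}(t/t')^C\le\frac{m^u(W^u_t(x))}{m^u(W^u_{t'}(x))}\le C(t/t')^\alpha\qquad\mbox{for }0<t\le t'\le\rho,
\end{equation}
and the same holds for $m^s$.

\begin{lemma}\label{lbal}
If $p$ and $p'$ are balanced and $r'\le r$, then for all $k\in\mathbb Z$
$$
 \mu(B\cap T^{-k}B')\le C(\lambda^{|k|}+r)^\alpha\mu(B).
$$
\end{lemma}

{\em Proof}. Let $k\ge0$; for $k<0$ use stable leaves. Put $t=\min\{\rho,r\lambda^{-k}\}$. We may assume that $t/r$ exceeds a large constant, since otherwise the claim is trivial. Let $y\in B'$. By transversality, stable holonomies carry $B'\cap W^u_{2t}(y)$ into $W^u_{Cr}(p')$, and $W^u_{t/C}(p')$ into $W^u_t(y)$. So (L3) and (\ref{bal}) give
\begin{equation}\label{small}
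 m^u\big(B'\cap W^u_{2t}(y)\big)\le C(r/t)^\alpha m^u(W^u_t(y)).
\end{equation}

Let $W=W^u_\rho(x)$ with $x\in W^s_\rho(p)$, and $F=W\cap B\cap T^{-k}B'$. Choose a maximal $2t$-separated set $\{y_i\}\subset T^kF$ in the leaf metric. The sets $B'\cap W^u_{2t}(y_i)$ cover $T^kF$. The sets $T^{-k}W^u_t(y_i)$ are disjoint and lie in $W\cap B(p,Cr)$. By (\ref{small}) and (L2),
$$
 m^u(F)\le C(r/t)^\alpha m^u\big(W\cap B(p,Cr)\big).
$$
Integrate using (L3), and note that $\mu(B(p,Cr))\le C\mu(B)$ by (\ref{prod}) and (\ref{bal}). $\Box$\medskip

For linear maps we avoid any doubling assumption by comparing the depths of a point in the two balls, rather than the two radii.

\begin{lemma}\label{llin}
If $T$ is a linear automorphism of a flat torus, then for all $k\ge0$
$$
 \mu(B\cap T^{-k}B')\le C(\lambda^k+r)^\alpha\mu(B)+C(\lambda^k+r')^\alpha\mu(B').
$$
\end{lemma}

{\em Proof}. Put $f(x)=r^2-|x-p|^2$ and $f'(x)=r'^2-|x-p'|^2$ on the $3\rho$-neighborhoods of $p$ and $p'$, respectively. Let
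$$
 F=\{x\in B\cap T^{-k}B':\ f'(T^kx)\le f(x)\}.
$$
We show that $\mu(F)\le C(\lambda^k+r)^\alpha\mu(B)$. The same argument for $T^{-1}$, with the balls exchanged, bounds the rest of the intersection.

Let $D_0\subset E^u$ be an ellipsoid centered at $0$, of diameter less than $\rho/2$, with $T^{-1}D_0\subset D_0$. Put $D_n=T^{-n}D_0$ and $d_n={\rm diam}\,D_n$. Then $d_{n+1}\ge d_n/\Gamma$ and $d_{n+k}\le C\lambda^kd_n$. We may assume $r<d_0$.

Every nonzero quadratic polynomial $g$ on a leaf satisfies
\begin{equation}\label{quad}
 m^u\Big\{x\in y+2D_j:\ |g(x)|\le\delta\sup_{y+2D_j}|g|\Big\}\le C\delta^\alpha m^u(y+D_j).
\end{equation}
Indeed, (L2) reduces this to $j=0$. There, a quadratic polynomial with supremum $1$ satisfies the hypotheses of Lemma~\ref{lsub} with a fixed $b$, because its Taylor coefficients at the center of a ball $D$ of radius $t$ are at most $Ct^{-2}\sup_D|g|$.

Fix $W=W^u_\rho(x_*)$ with $x_*\in W^s_\rho(p)$. For $x\in F\cap W$ let $n(x)$ be the least $n$ with $d_n^2\le f(x)$. Then $n(x)\ge1$, $d_{n(x)}\le r$ and $f(x)\le\Gamma^2d_{n(x)}^2$. If $v\in D_{n(x)}$ and $\nabla f(x)\cdot v\ge0$, then $f(x+v)\ge f(x)-|v|^2>0$. So half of the ellipsoid $x+D_{n(x)}$ lies in $B$. Applying $T^{n(x)}$ and using (L1) and (L2), we get
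\begin{equation}\label{half}
 m^u(x+3D_{n(x)})\le C\,m^u\big(B\cap(x+D_{n(x)})\big).
\end{equation}

Select a maximal disjoint family of sets $x_i+D_{n(x_i)}$ with $x_i\in F\cap W$, proceeding in increasing order of $n(x_i)$. Then $F\cap W$ is covered by the sets
$$
 F_i=\{x\in F\cap W\cap(x_i+2D_{n(x_i)}):\ n(x)\ge n(x_i)\}.
$$
Fix $i$, and put $n=n(x_i)$ and $j=\max\{n,k\}$. On $F_i$ we have $0<f'\circ T^k\le\Gamma^2d_n^2$. Cover $F_i$ by sets $y+2D_j$, $y\in F_i$, such that the sets $y+D_j$ are disjoint. The latter sets lie in $x_i+3D_n$. On each $y+2D_j$ the function $f'\circ T^k$ is a quadratic polynomial, and a second difference shows that the supremum of its absolute value is at least $d_{j-k}^2/2$. Since $d_n/d_{j-k}\le C(\lambda^k+r)$, the estimates (\ref{quad}) and (\ref{half}) give
$$
 m^u(F_i)\le C(\lambda^k+r)^{\alpha}\,m^u\big(B\cap(x_i+D_n)\big).
$$
Sum over $i$ and integrate using (L3). $\Box$\medskip

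{\em Proof of Theorem~\ref{t5}}. By Proposition~\ref{pCL} it suffices to verify (CL). By (\ref{low}), a ball $B$ has radius at most $C\mu(B)^c$. So the conclusion of either Lemma~\ref{lbal} or Lemma~\ref{llin} implies (\ref{pair}), and hence (CL). This proves (c), and it covers every sequence whose centers are balanced with uniform constants.

(b) If $\mu$ is doubling, then the product in (\ref{prod}) grows by a bounded factor when $t$ is doubled. Both factors are monotone in $t$, so each has the same property, uniformly in $x$. This gives the lower bound in (\ref{bal}). The set $W^u_{4t}(x)\setminus W^u_t(x)$ contains a leaf ball of radius $t$, so it carries a definite fraction of the measure of $W^u_{4t}(x)$. This gives the upper bound. Thus all points are uniformly balanced.

If $\dim X=2$, iterate the arc $W^u_{2t}(x)$ until its length is of order $\rho$. Bounded distortion of length, (L1) and (L2) show that $m^u$ is doubling. So is $m^s$, and then so is $\mu$ by (\ref{prod}). This fact is known; see \cite{Lec}.

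(a) Let $p$ be the common center, and suppose first that it is periodic. For a large multiple $j$ of the period and all $t\le\rho$,
$$
 W^u_{\Gamma^{-j}t}(p)\subset T^{-j}W^u_t(p)\subset W^u_{t/2}(p).
$$
Birkhoff sums of $\varphi$ tend to $-\infty$ uniformly \cite[Corollary 4.6]{CK}. So for a fixed large $j$, (L2) shows that $T^{-j}$ multiplies $m^u$ by factors between $c$ and $1/2$. Iteration gives (\ref{bal}). The same applies to $m^s$, so $p$ is balanced.

If $p$ is neither periodic nor Liouville, then $d(T^kp,p)\ge e^{-Ck}$ for all $k\ge1$. If both $x$ and $T^kx$ lie in $B_m=B(p,r_m)$, then $e^{-Ck}\le(1+\Gamma^k)r_m$, so $k\ge c\ell_m$ by (\ref{low}). All the balls $B_n$ with $n\in I(m,q)$ are contained in $B_m$ mod 0. Hence $K_{m,q}\le Cq$ almost everywhere, and (CL) holds. $\Box$

\section{Proofs for the counterexample}\label{sC}

We now prove Theorem~\ref{t4}. In this section $\theta$ denotes a parameter.

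We perturb a linear map so that, near a fixed point, the measure concentrates along one unstable curve. Far backward images of this curve are sharply bent parabolas. A ball that almost osculates such a parabola gets most of its measure from a short piece of it, and the length of that piece can be tuned. In this way many consecutive balls are made to capture essentially the same orbits. The concentration comes from averaging over a parameter, as in the transversality method \cite{PS}. The final arrangement into blocks follows the counterexamples for cylinders in \cite{CK}.
\medskip

\noindent{\bf The linear map}. The symmetric matrix
$$
 A_0=\begin{pmatrix}2&-1&0\\-1&2&-1\\0&-1&1\end{pmatrix}\in SL_3(\mathbb Z)
$$
has eigenvalues close to $3.25$, $1.55$ and $0.20$. Let $(x,y,z)$ be orthonormal coordinates along the eigenvectors, in this order. Call the $(x,y)$-plane {\sl horizontal}. Take a periodic point $q\ne0$ on the torus, an embedded cube $U=(-2z_0,2z_0)^3$ whose closure misses $q$, and a point $w^*\in W^u(q)\cap W^s(0)$.

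For a large multiple $j$ of the period of $q$, put $A=A_0^{2j}$ and $w=A_0^{-j}w^*$. The eigenvalues of $A$ satisfy $a_1>a_2\ge100$ and $a_3=(a_1a_2)^{-1}$. The points $w_n=A^{-n}w$, $n\ge0$, are distinct, lie outside $\overline U$ and converge to $q$. Moreover, $Aw=(0,0,z_1)$ with $|z_1|<z_0$.
\medskip

\noindent{\bf Three perturbations}. Put $\beta=a_3^{-2}$ and $L={\rm diag}(\beta,\beta^4,a_3)$. All the functions below are $C^\infty$.

The first perturbation turns $A$ into $L$ near the origin. Let $0\le\phi_0\le1$ equal $1$ on $[-z_0,z_0]$ and be supported in $(-2z_0,2z_0)$. Let $\phi_1,\phi_2$ be supported in $(-z_0,z_0)$, with $\phi_i'\ge-1/2$ and $\max|\phi_i|\cdot\max|\phi_0'|\le1$, and let $\phi_1(x)=(\beta/a_1-1)x$ and $\phi_2(y)=(\beta^4/a_2-1)y$ near zero. Define diffeomorphisms supported in $U$ by
\begin{align*}
 R_1(x,y,z)&=(x+\phi_0(y)\phi_0(z)\phi_1(x),\,y,\,z),\\
 R_2(x,y,z)&=(x,\,y+\phi_0(x)\phi_0(z)\phi_2(y),\,z).
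\end{align*}
Each of them shrinks horizontal vectors by a factor of at most $3$. Fix $\tau>0$ so small that $\beta^{12}\tau<z_0$ and $AR_2R_1=L$ on $\{|x|,|y|\le\beta^8\tau,\ |z|\le z_0\}$.

The second perturbation creates curvature. Let $H$ move points in the $y$ direction only, with
$$
 H(w+(x,y,z))=w+(x,\,y-x^2/2,\,z)\qquad\mbox{near }w.
$$
Cutting off at a small scale, we make $H$ as $C^1$-close to the identity as we wish, with support disjoint from $\overline U\cup\{q,w_1,w_2,\dots\}$.

The third perturbation carries the parameter. Let $0\le\psi\le1$ be supported in $U$, vanish for $|y|\le\tau$, and equal $1$ when $|x|,|z|\le z_0$ and $\beta^4\tau\le|y|\le z_0$. Put $K_\theta(v)=v+\theta\psi(v)(1,0,0)$ and
$$
 F_\theta=K_\theta\circ A\circ R_2\circ R_1\circ H,\qquad0\le\theta\le\theta_0,
$$
where $\theta_0\le\tau$ is small.

The diffeomorphism $F_\theta$ preserves the horizontal foliation, expands horizontal vectors at least $5$ times, and acts on the quotient by $a_3<1$. Hence it is Anosov. Its lift to $\mathbb R^3$ has the form $Av+p_\theta(v)$, with $p_\theta$ periodic and horizontal. The map
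$$
 h_\theta(v)=v+\sum_{k\ge0}A^{-k-1}p_\theta(F_\theta^kv)
$$
is continuous in $(\theta,v)$, preserves $z$, stays at bounded distance from the identity, and satisfies $h_\theta F_\theta=Ah_\theta$. It is injective, because $F_\theta$ expands distances in horizontal planes. So it induces a topological conjugacy on the torus.

Therefore $\mu_\theta(E)={\rm vol}(h_\theta E)$ is the measure of maximal entropy of $F_\theta$. The stable curves of $F_\theta$ are transverse to the horizontal planes, and $h_\theta$ maps them to vertical lines. The conditional measures of $\mu_\theta$ on these curves are thus proportional to $dz$. So $\mu_\theta$ is also the SRB measure of $F_\theta^{-1}$. Put $\bar\mu=\int_0^{\theta_0}\mu_\theta\,d\theta$.

In the next two lemmas $0<\delta\le\tau$, and $I\subset[-z_0,z_0]$ is an interval.

\begin{lemma}\label{ltr}
The set $\Pi(\delta,I)=\{|x|\le\delta,\ \beta^{-4}\tau<|y|\le\tau,\ z\in I\}$ satisfies $\bar\mu(\Pi(\delta,I))\le C\delta|I|$.
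\end{lemma}

{\em Proof}. We work in $\mathbb R^3$. Suppose $\theta>\theta'$ and $h_\theta(v)=h_{\theta'}(v')$ with $v,v'\in\Pi(\delta,I)$. The vectors $\Delta_k=F_\theta^kv-F_{\theta'}^kv'$ are horizontal and bounded, and $|\Delta_{k+1}|\ge5|\Delta_k|-(\theta-\theta')$. Hence $|\Delta_k|\le(\theta-\theta')/4$ for all $k\ge0$.

By the choice of $\psi$, the first coordinate of $F_\theta^2v$, for $v=(x,y,z)$, equals $\beta^2x+\beta\theta\psi(Lv)+\theta$. We may assume $\beta\theta_0\,{\rm Lip}(\psi\circ L)\le1$. Since $\psi\ge0$, subtracting the corresponding expression for $v'$ gives
$$
 |\Delta_2|\ge(\theta-\theta')-|\Delta_0|-2\beta^2\delta.
$$
Thus $\theta-\theta'\le4\beta^2\delta$. So any given point belongs to $h_\theta\Pi(\delta,I)$ for a set of parameters of length at most $4\beta^2\delta$. All the sets $h_\theta\Pi(\delta,I)$ lie in one box of volume $C|I|$, and Fubini's theorem finishes the proof. $\Box$

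\begin{lemma}\label{lbox}
For $0<\varepsilon<\tau$ we have
\begin{align}
 \mu_\theta\{|x|\le\delta,\ |y|\le\delta^4,\ z\in I\}&\ge c_\theta\,\delta^{1/2}|I|,\label{b1}\\
 \bar\mu\{|x|\le\delta,\ |y|\le\tau,\ z\in I\}&\le C\delta^{1/2}|I|,\label{b2}\\
 \bar\mu\{|x|\le\delta,\ \varepsilon<|y|\le\tau,\ z\in I\}&\le C\delta\varepsilon^{-1/8}|I|.\label{b3}
\end{align}
\end{lemma}

{\em Proof}. Let $Q_k(I)=\{|x|\le\tau\beta^{-k},\ |y|\le\tau\beta^{-4k},\ z\in I\}$. Each horizontal section of $h_\theta Q_0(I)$ has bounded diameter, and it contains a disc of fixed radius because $h_\theta^{-1}$ is uniformly continuous. Hence $c_\theta|I|\le\mu_\theta(Q_0(I))\le C|I|$. On $Q_k(I)$ we have $F_\theta^k=L^k$, and the image is $Q_0(a_3^kI)$. Since $a_3=\beta^{-1/2}$,
$$
 c_\theta\beta^{-k/2}|I|\le\mu_\theta(Q_k(I))\le C\beta^{-k/2}|I|.
$$
The least $k$ with $\beta^{-k}\le\delta$ gives (\ref{b1}).

Let $k_0$ be the largest $k$ with $\delta\beta^k\le\tau$. The set in (\ref{b2}) is covered by $Q_{k_0}(I)$ and the layers
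$$
 \{|x|\le\delta,\ \tau\beta^{-4k-4}<|y|\le\tau\beta^{-4k},\ z\in I\},\qquad0\le k<k_0.
$$
For every $\theta$, the map $F_\theta^k$ sends the $k$th layer onto $\Pi(\delta\beta^k,a_3^kI)$. By Lemma~\ref{ltr}, that layer has $\bar\mu$-measure at most $C\delta\beta^{k/2}|I|$. Summation gives (\ref{b2}). If $\varepsilon\ge\tau\beta^{-4k_0}$, then (\ref{b3}) follows by summing over the layers with $\beta^{4k}<\tau/\varepsilon$. Otherwise $\varepsilon\le C\delta^4$, and (\ref{b3}) follows from (\ref{b2}). $\Box$

\begin{lemma}\label{lblock}
For every large $N$ there are an integer $l_N\approx N$, a number $\nu_N$ with $\ln(1/\nu_N)\approx N$, a Borel set $G_N$, and balls $B_{N,n}$, $N\le n\le N+l_N$, all independent of $\theta$, such that
$$
 F_\theta^{n+1}B_{N,n}\subset G_N,\qquad\mu_\theta(B_{N,n})\ge c_\theta\nu_N,\qquad\bar\mu(G_N)\le C\nu_N.
$$
The radii of these balls tend to zero as $N\to\infty$.
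\end{lemma}

{\em Proof}. Put $t_n=(a_2/a_1)^n$, and write points near $w_n$ as
$$
 v=w_n+a_2^na_1^{-2n}(\xi,\eta,\zeta),\qquad|\xi|,|\eta|,|\zeta|\le3.
$$
For $0\le i\le n$ the point $A^iv$ is within $O(t_n)$ of $w_{n-i}$. So for large $n$ the only perturbation felt by $v$ in its first $n+1$ steps is $H$, at the last step. With $\eta'=\eta-\xi^2/2$ we obtain
\begin{equation}\label{img}
 F_\theta^{n+1}v=\big(a_1t_n\xi,\ a_2t_n^2\eta',\ z_1+a_3a_1^{-3n}\zeta\big).
\end{equation}

Put $s=t_N^{1/20}$, and let $l_N$ be the largest integer with $a_1^{3l_N}\le s^{-1/2}$. For $N\le n\le N+l_N$ put
$$
 u_n=s^2t_N/t_n,\qquad b_n=s^3a_1^{3(n-N)},\qquad e_n=b_n^2/u_n^2.
$$
Then $t_n\le s^{20}$, $s^2\le u_n\le s^{11/6}$ and $s^3\le b_n\le s^{5/2}$. In particular, $e_n\le s$ and $u_n^2\le s^{2/3}b_n$. The numbers
$$
 \delta=t_nu_n,\qquad\gamma=a_3a_1^{-3n}b_n,\qquad\nu_N=\delta^{1/2}\gamma
$$
do not depend on $n$.

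In the coordinates $(\xi,\eta,\zeta)$, let $B_{N,n}$ be the ball with center $(0,1-e_n,0)$ and squared radius $(1-e_n)^2+b_n^2$. It is a round ball on the torus, given by the inequality
\begin{equation}\label{ball}
 e_n\xi^2+\eta^2+\zeta^2<b_n^2+2(1-e_n)\eta'.
\end{equation}

For the lower bound, consider the box $\{|x|\le\delta/2,\ |y|\le(\delta/2)^4,\ |z-z_1|\le\gamma/2\}$. By (\ref{img}), its points are images of points with $|\xi|\le u_n/2$, $|\zeta|\le b_n/2$ and $|\eta'|\le t_n^2u_n^4=o(b_n^2)$. Then $\eta=o(b_n)$. The left side of (\ref{ball}) is at most $(\frac12+o(1))b_n^2$, and the right side is $(1+o(1))b_n^2$. So the box lies in $F_\theta^{n+1}B_{N,n}$, and (\ref{b1}) gives $\mu_\theta(B_{N,n})\ge c_\theta\nu_N$.

Let $G_N=\bigcup_nF_\theta^{n+1}B_{N,n}$, which does not depend on $\theta$ by (\ref{img}). A point of $B_{N,n}$ with $\eta'\le b_n^2$ has $|\xi|\le2u_n$ and $|\zeta|\le2b_n$, by (\ref{ball}). Its image lies in the set
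$$
 \{|x|\le2a_1\delta,\ |y|\le\tau,\ |z-z_1|\le2\gamma\}.
$$
This set is the same for all $n$, and its $\bar\mu$-measure is at most $C\nu_N$ by (\ref{b2}). The image of the rest of $B_{N,n}$ lies in
$$
 \{|x|\le3a_1t_n,\ t_n^2b_n^2<|y|\le\tau,\ |z-z_1|\le3\gamma/b_n\}.
$$
By (\ref{b3}), its $\bar\mu$-measure is at most
$$
 Ct_n(t_nb_n)^{-1/4}\gamma/b_n=C\nu_N\,t_n^{1/4}u_n^{-1/2}b_n^{-5/4}\le C\nu_N\,s^{5-1-15/4}=Cs^{1/4}\nu_N.
$$
Since $(l_N+1)s^{1/4}\to0$, we get $\bar\mu(G_N)\le C\nu_N$. $\Box$\medskip

{\em Proof of Theorem~\ref{t4}}. By Fatou's lemma, $\liminf_N\mu_\theta(G_N)/\nu_N<\infty$ for almost every $\theta$. Fix such a $\theta$, and put $T=F_\theta^{-1}$ and $\mu=\mu_\theta$. Given $\Phi$, choose $N_1<N_2<\cdots$ so that for $N=N_j$
$$
 \mu(G_N)\le C\nu_N,\qquad\nu_N\le j^{-2},\qquad\Phi(\mu(B_{N,n}))\ge j^2\ \mbox{ for all }n.
$$
Form the sequence $\{B_i\}$ as follows: for $j=1,2,\dots$ and $N=N_j$, write the block $B_{N,N},\dots,B_{N,N+l_N}$ exactly $\lceil j^{-2}/\nu_N\rceil$ times.

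Suppose a block starts at position $i$. If $T^{i+l}v\in B_{N,N+l}$ for some $0\le l\le l_N$, then $T^{i-N-1}v\in G_N$. So the orbits that hit a given block form a set of measure at most $C\nu_N$. The sum of these measures over all blocks is at most $\sum_j2Cj^{-2}<\infty$. Hence almost every orbit hits only finitely many of the balls.

On the other hand, $\mu(B_{N,n})\ge c\nu_N$ and $\ell(B_{N,n})\le CN$. So each $j$ contributes at least
$$
 \frac{1}{j^2\nu_N}\cdot l_N\cdot j^2\cdot\frac{c\nu_N}{CN}\ge c'>0
$$
to the series in the theorem, and the series diverges. $\Box$

\begin{thebibliography}{99}

\bibitem{BG} M. Bj\"orklund and A. Gorodnik, {\em Central limit theorems for group actions which are exponentially mixing of all orders}, J. Anal. Math. {\bf 141} (2020), 457--482.

\bibitem{Bo} R. Bowen, {\em Equilibrium states and the ergodic theory of Anosov diffeomorphisms}, Lect. Notes Math. {\bf 470}, Springer, 1975.

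\bibitem{CK} N. Chernov and D. Kleinbock, {\em Dynamical Borel-Cantelli lemmas for Gibbs measures}, Israel J. Math. {\bf 122} (2001), 1--27; arXiv:math/9912178.

\bibitem{CPZ} V. Climenhaga, Ya. Pesin and A. Zelerowicz, {\em Equilibrium states in dynamical systems via geometric measure theory}, Bull. Amer. Math. Soc. {\bf 56} (2019), 569--610.

\bibitem{DMR} J. Dedecker, F. Merlev\`ede and E. Rio, {\em Criteria for Borel-Cantelli lemmas with applications to Markov chains and dynamical systems}, arXiv:1904.01850.

\bibitem{Do} D. Dolgopyat, {\em Limit theorems for partially hyperbolic systems}, Trans. Amer. Math. Soc. {\bf 356} (2004), 1637--1689.

\bibitem{DFL} D. Dolgopyat, B. Fayad and S. Liu, {\em Multiple Borel Cantelli lemma in dynamics and MultiLog law for recurrence}, arXiv:2103.08382.

\bibitem{HNPV} N. Haydn, M. Nicol, T. Persson and S. Vaienti, {\em A note on Borel-Cantelli lemmas for non-uniformly hyperbolic dynamical systems}, Ergodic Theory Dynam. Systems {\bf 33} (2013), 475--498.

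\bibitem{HNVZ} N. Haydn, M. Nicol, S. Vaienti and L. Zhang, {\em Central limit theorems for the shrinking target problem}, arXiv:1305.6073.

\bibitem{HLV} J. Huang, B. Li and S. Velani, {\em Exponential mixing for Gibbs measures on self-conformal sets and applications}, arXiv:2504.00632.

\bibitem{Lec} G. Leclerc, {\em Nonlinearity, fractals, Fourier decay -- harmonic analysis of equilibrium states for hyperbolic dynamical systems}, arXiv:2410.15476.

\bibitem{Lep} R. Leplaideur, {\em Local product structure for equilibrium states}, Trans. Amer. Math. Soc. {\bf 352} (2000), 1889--1912.

\bibitem{PUZ} \L. Pawelec, M. Urba\'nski and A. Zdunik, {\em Thin annuli property and exponential distribution of return times for weakly Markov systems}, arXiv:1605.06917.

\bibitem{Ph} W. Philipp, {\em Some metrical theorems in number theory}, Pacific J. Math. {\bf 20} (1967), 109--127.

\bibitem{PS} M. Pollicott and K. Simon, {\em The Hausdorff dimension of $\lambda$-expansions with deleted digits}, Trans. Amer. Math. Soc. {\bf 347} (1995), 967--983.

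\bibitem{RS} A. Rodriguez Sponheimer, {\em A recurrence-type strong Borel-Cantelli lemma for Axiom A diffeomorphisms}, arXiv:2307.12928.

\bibitem{SS} L. Saulis and V. Statulevi\v{c}ius, {\em Limit theorems for large deviations}, Kluwer, 1991.

\bibitem{Sp} V. Sprind\v{z}uk, {\em Metric theory of Diophantine approximations}, J. Wiley \& Sons, 1979.

\bibitem{Yo} Y. Yomdin, {\em Volume growth and entropy}, Israel J. Math. {\bf 57} (1987), 285--300.

\end{thebibliography}
\end{document}
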